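# A plano-convex negative-index lens cloaks its mirror image

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that cloaking by anomalous localized resonance occurs for a bounded, convex, homogeneous, isotropic body, in every dimension $d\ge3$ and at every frequency. The body is a plano-convex lens with coefficients tending to $-1$. The cloaked region is its mirror image in its flat face. Absorbing objects and a large class of lossless objects placed there become undetectable as the loss tends to zero. They need not be small, and the lens does not depend on them. For spherical lenses we also show that every dipole in the mirror image is cloaked, and we find the exact blow-up exponent of the dissipated power.

## 1. Introduction

### Previous results

Ando, Kang and Liu [1] showed that an inclusion of permittivity $\epsilon_c+i\delta$, small compared with the loss $\delta$, resonates exactly at the eigenvalues of its Neumann–Poincaré operator. Their argument excludes $\epsilon_c=-1$, which corresponds to the accumulation point of the spectrum. This is the value at which Milton and Nicorovici [2] discovered *cloaking by anomalous localized resonance* (CALR). Following [3], a source undergoes CALR if, as $\delta\to0$, the dissipated power tends to infinity while the field stays bounded outside some ball.

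* **Homogeneous isotropic devices.** CALR occurs for planar annuli and ellipses in the quasi-static regime, and for the infinite slab [2, 3, 4].
* **Obstructions in three dimensions.** CALR does not occur for balls, concentric shells or smooth strictly convex bodies [3, 4, 5]. Strictly convex interfaces do not resonate at positive frequency either [6, 7]. A flat piece of boundary makes the $H^1$ norm unbounded for some sources [6, 7], but this is much weaker than CALR.
* **Bounded three-dimensional devices.** The known ones use inhomogeneous or anisotropic media [8, 9], or parameters tuned to individual spherical harmonics [10].
* **Objects.** Complementary-media cloaks contain an "anti-object", so they depend on the object [11]. Simulations of an annulus next to a finite body show only partial cloaking [12]. Nguyen [13] obtained object-independent cloaking, with a rate, for arbitrary *sufficiently small* objects adjacent to the device. His devices are homogeneous only in the planar quasi-static case.

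To my knowledge, two questions have remained open. Can a bounded homogeneous isotropic body of contrast $-1$ produce CALR in three dimensions? Can it cloak objects that are not small? We answer both affirmatively.

### Setting

Let $d\ge3$ and $k\ge0$. Write $x^*=(x_1,\dots,x_{d-1},-x_d)$ and $u^*(x)=u(x^*)$. Let $K$ be a bounded open convex set that meets $\{x_d=0\}$ and has smooth boundary with positive principal curvatures. Put
$$\Omega=K\cap\{x_d<0\},\qquad \Sigma=K\cap\{x_d=0\},\qquad\Gamma=\partial K\cap\{x_d<0\}.$$
We call $\Omega$ a *lens* if the outer normal satisfies $\nu_d\le0$ on $\Gamma$. A half-ball is an example. The *mirror image* is $\Omega^*$, and $D=\Omega\cup\Sigma\cup\Omega^*$ is convex.

An *object* is a pair of bounded measurable coefficients $(A,n)$, equal to $(I,1)$ outside a compact subset of $\Omega^*$. We assume that $A$ is symmetric and that
$$\operatorname{Re}A\ge c>0,\qquad \operatorname{Im}A\le0,\qquad \operatorname{Re}n>0,\qquad\operatorname{Im}n\ge0 .$$
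For $0<\delta<1$ we consider
$$\nabla\cdot(A_\delta\nabla u_\delta)+k^2n_\delta u_\delta=-F,\qquad 
(A_\delta,n_\delta)=\begin{cases}((-1-i\delta)I,\,-1+i\delta)&\text{in }\Omega,\\ (A,n)&\text{elsewhere.}\end{cases}\tag{1.1}$$
Solutions are outgoing, which for $k=0$ means that they decay at infinity. For $k=0$ and no object, (1.1) is the quasi-static equation of [1], up to complex conjugation. The power dissipated in the lens is
$$E_\delta=\delta\int_\Omega\big(|\nabla u_\delta|^2+k^2|u_\delta|^2\big).$$

An *illumination* is either a source $F\in L^2$ with compact support outside $\overline D$, or an incident wave $u^i$. In the second case $u^i$ is an entire solution of the Helmholtz equation $\Delta u+k^2u=0$, and $u_\delta-u^i$ is outgoing.

Given an illumination, define $U=U_{\rm even}+U_{\rm odd}$ in $\mathbb R^d\setminus\overline D$ as follows. The field $U_{\rm even}$ solves the exterior **Neumann** problem for $D$ with the part of the illumination that is even in $x_d$. The field $U_{\rm odd}$ solves the exterior **Dirichlet** problem with the odd part. No object enters the definition of $U$.

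### Results

**Theorem 1.** *Let $\Omega$ be any lens. Suppose the object is of one of the following types.*

* *(a) Absorbing: $|I-A|\,I\le-C\operatorname{Im}A$ and $|n-1|\le C\operatorname{Im}n$.*
* *(b) Arbitrary inside an absorbing skin: the object is supported in $\overline O$, and $-\operatorname{Im}A\ge c>0$ on $S=O\setminus\overline{O_0}$. Here $O_0\Subset O\Subset\Omega^*$ are open and $S$ is a connected Lipschitz domain.*
* *(c) Lossless, with real coefficients $A\le I$ and $n\ge1$. This includes the absence of an object.*

*Then, for every illumination, $u_\delta-U\to0$ locally uniformly in $\mathbb R^d\setminus\overline D$ as $\delta\to0$. The power absorbed by the lens and by the object tends to zero.*

Any bounded object fits in the mirror image of a large enough lens. A plane separates the object from the device.

Homogeneous lossless objects of any contrast are cloaked in the sense of convergence in measure.

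**Corollary 2.** *Let $O\Subset\Omega^*$ be a smooth domain with connected boundary. Consider objects supported in $\overline O$, with $n$ fixed and $A=\tau I$ in $O$. Then the following convergence holds in measure with respect to $\tau$ on bounded subsets of $(0,\infty)$. If $k>0$, the far-field pattern of $u_\delta-U$ tends to zero in $L^2(\mathbb S^{d-1})$. If $k=0$, then $(u_\delta-U)(x)\to0$ for each $x\notin\overline D$.*

For sources we use the toroidal angle
$$\sigma(x)=|\arg Z(x)|\in[0,\pi],\qquad Z(x)=1-|x|^2+2ix_d .$$
The set $\{x_d<0,\ \sigma<\alpha\}$ is the spherical cap over the unit disc with contact angle $\alpha$. If $\alpha<\pi/2$, then $\{\sigma>2\alpha\}$ contains the exterior of a ball.

**Theorem 3.** *Let $\Omega$ be this cap, with $0<\alpha<\pi/2$. Suppose there is no object, and let $F=a\cdot\nabla\delta_z$ with $a\in\mathbb R^d\setminus\{0\}$.*

1. *If $z\in\Omega^*$, then CALR occurs. More precisely,*
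$$E_\delta=\delta^{-1+\sigma(z)/\alpha+o(1)}\to\infty ,$$
*while $u_\delta$ converges locally uniformly in $\{\sigma>2\alpha\}$ and uniformly outside a ball. Moreover $u_\delta/\sqrt{E_\delta}\to0$ locally uniformly in $\mathbb R^d\setminus\overline D$.*
2. *If $z\notin\overline D$, then $E_\delta\to0$.*

The mechanism is as follows. The lens and its mirror image are complementary media in the sense of Pendry and Ramakrishna [14], and the flat face carries large plasmons. We show that these plasmons cancel from the real part of the energy identity. What remains is coercive up to compact terms, by the same curvature effect that *prevents* resonance on strictly convex bodies. Unique continuation from the flat face then forces the source induced in the object to become non-radiating.

The results have limits. The lens itself remains visible, since it scatters according to $U$. It has an edge, and we do not decide whether a smooth body can produce CALR. We treat the scalar equation only, and Theorem 1 gives no rate.

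## 2. Weak formulation

Constants in $\lesssim$ do not depend on $\delta$, on the large parameter $\lambda$ used later, or on the functions involved. Pairings are antilinear in the second argument.

Fix a large ball $B$ centred at $0$ that contains $\overline K$, $\overline D$ and the source. Put $G=B\setminus\overline D$. The outgoing Dirichlet-to-Neumann map $\Lambda$ on $\partial B$ is complex symmetric and satisfies
$$\operatorname{Re}\langle\Lambda u,u\rangle\le0\le\operatorname{Im}\langle\Lambda u,u\rangle.$$
For $k>0$ the imaginary part vanishes only if $u|_{\partial B}=0$. For $k=0$ it is always zero, and $-\langle\Lambda u,u\rangle\gtrsim\|u\|^2_{L^2(\partial B)}$. An incident wave is equivalent to the source $\partial_ru^i-\Lambda u^i$ on $\partial B$. We denote either kind of illumination by $f$.

Define
$$b(u,\varphi)=\int_\Omega(\nabla u\cdot\nabla\bar\varphi-k^2u\bar\varphi),\qquad c(u,\varphi)=\int_\Omega(\nabla u\cdot\nabla\bar\varphi+k^2u\bar\varphi),$$
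$$g(u,\varphi)=\int_G(\nabla u\cdot\nabla\bar\varphi-k^2u\bar\varphi)-\langle\Lambda u,\varphi\rangle .$$
Without an object, (1.1) reads
$$q_\delta(u,\varphi):=g(u,\varphi)+b(u^*,\varphi^*)-b(u,\varphi)-i\delta c(u,\varphi)=\langle F,\varphi\rangle,\qquad\varphi\in H^1(B).\tag{2.1}$$
Its solutions satisfy
$$E_\delta+\operatorname{Im}\langle\Lambda u,u\rangle=-\operatorname{Im}\langle F,u\rangle,\qquad \|u\|^2_{H^1(B)}\lesssim c(u,u)+\|F\|^2_{H^1(B)'}.\tag{2.2}$$
The identity is the imaginary part of (2.1) with $\varphi=u$. For $k=0$ the inequality follows from the real part. For $k>0$ it follows from well-posedness of the exterior Dirichlet problem for $\Omega$.

We identify an object with its reflection. Thus $(A,n)$ are functions on $\Omega$, equal to $(I,1)$ outside a compact convex set $Q\subset\Omega$. Put
$$t(v,\psi)=\int_\Omega\big((I-A)\nabla v\cdot\nabla\bar\psi+k^2(n-1)v\bar\psi\big).$$
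With the object present, $u$ solves (2.1) with $\langle F,\varphi\rangle=\langle f,\varphi\rangle+t(u^*,\varphi^*)$. Hence
$$E_\delta+\operatorname{Im}t(u^*,u^*)+\operatorname{Im}\langle\Lambda u,u\rangle=-\operatorname{Im}\langle f,u\rangle ,\tag{2.3}$$
and all three terms on the left are nonnegative.

**Solvability.** Multiplied by $e^{i\gamma}$, with $\gamma$ slightly less than $\pi/2$, the full form satisfies Gårding's inequality. So the problem is Fredholm of index zero. Let $u$ be in its kernel or in the kernel of its adjoint. If $k=0$, the imaginary and real parts of the energy identity give $u=0$. If $k>0$, the imaginary part gives $u=0$ in $\Omega$ and on $\partial B$, and unique continuation gives $u=0$ outside $Q^*$. Thus a solution exists for every illumination and is unique outside $Q^*$. Without an object, (2.1) is uniquely solvable for every $F$.

**The limit problem.** Let $\mathcal V=\{\varphi\in H^1(G):\varphi=\varphi^*\text{ on }\Gamma\}$. Splitting into even and odd parts shows that $U$ is the unique solution of
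$$U\in\mathcal V,\qquad g(U,\varphi)=\langle f,\varphi\rangle\quad\text{for all }\varphi\in\mathcal V.\tag{2.4}$$

## 3. Reflection across the curved face

The following lemma adapts to a face with an edge the reflection that Nguyen used for closed strictly convex interfaces [7, Corollary 3].

**Lemma 4.** *There are a weight $0<\omega\le1$ on $G$ and a bounded operator $P:L^2(G)\to L^2(\Omega)$ with the following properties. Let $X$ be the Hilbert space of $u\in H^1_{\rm loc}(G)$ with $\|u\|_X^2=\int_G(\omega|\nabla u|^2+|u|^2)<\infty$.*

1. *$\omega=1$ near $\partial B$ and on $G^+=G\cap\{x_d>0\}$. The embedding $X\subset L^2(G)$ is compact.*
2. *$P:H^1(G)\to H^1(\Omega)$ is bounded, and $Pu=u$ on $\Gamma$.*
3. *$P$ is bounded from $X$ to $H^1$ on any part of $\Omega$ at positive distance from $\Gamma$. If $u\in X$ and $Pu\in H^1(\Omega)$, then $u\in H^1(G)$.*
4. *The form $e(u,\varphi)=g(u,\varphi)-b(Pu,P\varphi)$ on $H^1(G)$ extends to a bounded form on $X$, and*
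$$\|u\|_X^2\lesssim\operatorname{Re}e(u,u)+C\|u\|^2_{L^2(G)} .$$

*Proof.* For small $r_0$ let $N=\{x\in\Omega:\operatorname{dist}(x,\partial K)<r_0\}$. Each $x\in N$ has a unique representation $x=y-r\nu(y)$ with $y\in\partial K$ and $0<r<r_0$.

We claim that $y\in\Gamma$. The plane $\{x_d=0\}$ is transversal to $\partial K$, and $\nu_d\le0$ on their intersection. So $\nu_d(y)\le Cy_d$ whenever $y_d\ge0$. If $r_0<1/C$, then $y_d\ge0$ would imply $x_d\ge0$, which is false.

Let $\kappa_i(y)$ be the principal curvatures, $H=\sum_i\kappa_i$, and $\kappa_0=\min_{i,y}\kappa_i(y)>0$. Put $\gamma=H-\kappa_0$ and
$$\Phi(y-r\nu)=y+(r+\gamma(y)r^2)\nu .$$
For small $r_0$ this is a diffeomorphism on a collar of $\partial K$. Since $\nu_d\le0$ on $\Gamma$, the set $\Phi(N)$ lies in $\{x_d<0\}\setminus\overline K$, and hence in $G$.

In the frame formed by the principal directions and $\nu$,
$$D\Phi=\operatorname{diag}\big(1+2r\kappa_1,\dots,1+2r\kappa_{d-1},-1-2r\gamma\big)+O(r^2).$$
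Therefore $\mathsf M=D\Phi\,D\Phi^T/|\det D\Phi|$ satisfies
$$I-\mathsf M=2r\operatorname{diag}\big(2H-2\kappa_1-\kappa_0,\ \dots,\ 2H-2\kappa_{d-1}-\kappa_0,\ \kappa_0\big)+O(r^2).$$
Because $d\ge3$, we have $H-\kappa_i\ge\kappa_0$. So $\kappa_0r\le I-\mathsf M\le Cr$ for small $r_0$.

Choose a smooth function $0\le\chi(r)\le1$, equal to $1$ for $r<r_0/3$ and to $0$ for $r>2r_0/3$. Set $Pu=\chi\cdot(u\circ\Phi)$ in $N$ and $Pu=0$ in $\Omega\setminus N$. Regard $r,\chi,\mathsf M$ as functions on $\Phi(N)$. Put $\omega=r$ there, and put $\omega=1$, $\chi=0$ on the rest of $G$. Properties 2 and 3 are immediate.

A change of variables gives
$$e(u,\varphi)=\int_G(I-\chi^2\mathsf M)\nabla u\cdot\nabla\bar\varphi-\langle\Lambda u,\varphi\rangle+e_1(u,\varphi).$$
Here $e_1$ consists of zero-order terms and of first-order terms supported where $\omega\ge r_0/3$. Thus
$$|e_1(u,\varphi)|\lesssim\|u\|_X\|\varphi\|_{L^2}+\|u\|_{L^2}\|\varphi\|_X.$$
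The matrix $I-\chi^2\mathsf M$ is comparable to $\omega I$, which proves property 4.

Finally, $\omega\gtrsim\operatorname{dist}(\cdot,\partial D)$. On each ray from a fixed interior point of $D$, let $\rho$ be the distance past $\partial D$. For small $\rho$, Cauchy–Schwarz gives
$$|u(\rho)|^2\lesssim|\log\rho|\int_0^{\rho_0}(s|u'|^2+|u|^2)\,ds.$$
So the integral of $|u|^2$ over the $\varepsilon$-collar of $\partial D$ is $\lesssim\varepsilon|\log\varepsilon|\,\|u\|_X^2$. Together with Rellich's theorem, this gives compactness. ∎

Every illumination belongs to the antidual $X'$.

## 4. The basic estimate

Fix a compact convex set $Q\subset\Omega$. In this section $u$ solves (2.1) with
$$\langle F,\varphi\rangle=\langle f,\varphi\rangle+\langle j,\varphi^*\rangle,\qquad f\in X',\quad j\in H^1(\Omega)',\quad\operatorname{supp}j\subset Q .$$
We say that $u$ has *data* $(f,j)$. On $\Omega$ define
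$$h=u-Pu,\qquad p=u^*-h,\qquad w=u^*-u=p-Pu .$$
The function $h$ carries the plasmon. The traces satisfy
$$w=0\text{ on }\Sigma,\qquad h=0\text{ and }p=u^*\text{ on }\Gamma.\tag{4.1}$$

Let $\psi\in H^1(\Omega)$ vanish on $\Gamma$. Extend it evenly to $D$ and by zero to $G$. Then (2.1) gives
$$b(w,\psi)=\langle j,\psi\rangle+i\delta c(u,\psi).\tag{4.2}$$
Next let $\varphi\in\mathcal V$. Extend it by $P\varphi$ to $\Omega$ and by $(P\varphi)^*$ to $\Omega^*$. Then (2.1) gives
$$e(u,\varphi)+b(p,P\varphi)=\langle f,\varphi\rangle+\langle j,P\varphi\rangle+i\delta c(u,P\varphi).\tag{4.3}$$
Since $u^*=p+h$ and $u=Pu+h$ on $\Omega$,
$$b(u^*,u^*)-b(u,u)=b(p,p)-b(Pu,Pu)+2\operatorname{Re}b(w,h).$$
Insert this in the real part of $q_\delta(u,u)=\langle F,u\rangle$ and use (4.2) with $\psi=h$. As $2h-u^*=u^*-2p$, we obtain the key identity
$$\operatorname{Re}e(u,u)+b(p,p)+\operatorname{Re}\langle j,u^*-2p\rangle=\operatorname{Re}\langle f,u\rangle-2\operatorname{Re}\big(i\delta c(u,h)\big).\tag{4.4}$$

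**Lemma 5.** *Consider solutions along a sequence $\delta\to0$, with $\delta\|u_\delta\|_{H^1(\Omega)}\to0$. Suppose that $(u_\delta,p_\delta,f_\delta,j_\delta)$ converges weakly to $(u_0,p_0,f_0,j_0)$ in $X\times H^1(\Omega)\times X'\times H^1(\Omega)'$. Then $u_0$ solves (2.4) with source $f_0$. Moreover $w_0=p_0-Pu_0$ lies in $H^1(\Omega)$, is supported in $Q$, and satisfies $b(w_0,\cdot)=j_0$.*

*Proof.* Extend $w_\delta$ by zero across $\Sigma$. By (4.1) and Lemma 4, it converges weakly in $H^1_{\rm loc}(D)$ to the zero extension of $w_0$. Use (4.2) with restrictions of functions in $C_c^\infty(D)$. In the limit, $-(\Delta+k^2)w_0=j_0$ in $D$.

Now $w_0=0$ in $\Omega^*$, and $D\setminus Q$ is connected. By analyticity, $w_0=0$ in $D\setminus Q$. So $w_0\in H^1(\Omega)$. The identity $b(w_0,\psi)=\langle j_0,\psi\rangle$ holds for all $\psi\in H^1(\Omega)$, because both sides depend only on $\psi$ near $Q$.

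It follows that $Pu_0=p_0-w_0\in H^1(\Omega)$, and hence $u_0\in H^1(G)$. Since $u_\delta$ converges weakly in $H^1(G^+)$, (4.1) gives $u_0^*=p_0=Pu_0=u_0$ on $\Gamma$. Thus $u_0\in\mathcal V$. The limit of (4.3) is
$$g(u_0,\varphi)+b(w_0,P\varphi)=\langle f_0,\varphi\rangle+\langle j_0,P\varphi\rangle.$$
The second terms on the two sides are equal, which leaves (2.4). ∎

**Proposition 6.** *For all sufficiently small $\delta$,*
$$\|u\|_X^2+\|p\|^2_{H^1(\Omega)}+\delta\|u\|^2_{H^1(B)}\lesssim\|f\|^2_{X'}+\|j\|^2+|\langle j,u^*\rangle| .$$

*Proof.* Call the two sides $\mathcal L$ and $\mathcal R$. By (2.2),
$$\delta|c(u,h)|\lesssim\delta\|u\|^2_{H^1(B)}\lesssim\|f\|_{X'}\|u\|_X+\mathcal R.$$
Combining this with (4.4), Lemma 4 and Young's inequality gives
$$\mathcal L\lesssim\mathcal R+\|u\|^2_{L^2(G)}+\|p\|^2_{L^2(\Omega)}.\tag{4.5}$$
If the proposition fails, there is a sequence $\delta\to0$ with $\mathcal L=1$ and $\mathcal R\to0$. Lemma 5 applies to a subsequence, with $f_0=0$ and $j_0=0$. It gives $u_0=0$. It also shows that $p_0=w_0$ is a compactly supported solution of the Helmholtz equation, so $p_0=0$. By the compact embeddings, the right side of (4.5) tends to zero. This is a contradiction. ∎

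## 5. Cloaking of objects

### Proof of Theorem 1

Write $u=u_\delta$. We will construct $\tilde u$, equal to $u$ outside $Q^*$ and solving (2.1) with data $(f,\tilde j)$, such that
$$\|u\|_X+\|\tilde p\|_{H^1(\Omega)}+\|\tilde j\|+\sqrt\delta\,\|\tilde u\|_{H^1(B)}\lesssim1 .\tag{5.1}$$
Here $\tilde p$ is the function $p$ associated with $\tilde u$.

This suffices. Lemma 5 and uniqueness for (2.4) give $u_\delta\rightharpoonup U$ in $X$. The difference $u_\delta-U$ is an outgoing Helmholtz solution outside $\overline D$, so it tends to zero locally uniformly with all its derivatives. By (2.3), the absorbed power $E_\delta+\operatorname{Im}t(u^*,u^*)$ tends to $-\operatorname{Im}\langle f,U\rangle-\operatorname{Im}\langle\Lambda U,U\rangle$. This is zero by (2.4).

**Types (a) and (b).** It is enough to arrange that
$$\|\tilde j\|^2+|\langle\tilde j,\tilde u^*\rangle|\lesssim\operatorname{Im}t(u^*,u^*).\tag{5.2}$$
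Indeed, the right side is $\lesssim\|u\|_X$ by (2.3), so Proposition 6 gives (5.1). For type (a), the hypothesis gives (5.2) directly with $\tilde u=u$ and $\tilde j=t(u^*,\cdot)$.

For type (b), reflect $O$, $O_0$ and $S$ into $\Omega$, and take $Q\supset\overline O$. Let $m$ be the mean of $u^*$ over $S$ if $k=0$, and let $m=0$ if $k>0$. Then $v=u^*-m$ solves $\nabla\cdot(A\nabla v)+k^2nv=0$ in $\Omega$, and
$$\|v\|^2_{H^1(S)}\lesssim\|\nabla v\|^2_{L^2(S)}\lesssim\operatorname{Im}t(u^*,u^*).$$
The first bound is Poincaré's inequality. When $k>0$, it uses the relation $k^2\int nv\psi_0=\int A\nabla v\cdot\nabla\psi_0$ for a fixed $\psi_0\in C_c^\infty(S)$ with $\int n\psi_0\neq0$.

Take a real $\eta\in C_c^\infty(O)$ equal to $1$ near $\overline{O_0}$, and put $\tilde u^*=(1-\eta)v+m$ on $\Omega$. The corresponding source is
$$\langle\tilde j,\psi\rangle=t(v,(1-\eta)\psi)+\int\nabla\eta\cdot(\bar\psi\nabla v-v\nabla\bar\psi).$$
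Thus $|\langle\tilde j,\psi\rangle|\lesssim\|v\|_{H^1(S)}\|\psi\|_{H^1(S)}$. For $k=0$ we also have $\langle\tilde j,1\rangle=\int A\nabla v\cdot\nabla\eta=0$, so the constant $m$ does not contribute. This proves (5.2).

**Type (c).** Here we must factor out possible interior transmission eigenfunctions. Write $t(v,\psi)=(Tv,T\psi)$, where
$$T\psi=\big((I-A)^{1/2}\nabla\psi,\ k(n-1)^{1/2}\psi\big)\in Y:=L^2(Q)^{d+1}.$$
On pairs $\mathbf p=(p,y)\in H^1(\Omega)\times Y$ define the Hermitian form
$$\beta(\mathbf p,\mathbf p')=b(p,p')+(y,y')-(y,Tp')-(Tp,y').$$
We have $\beta(\mathbf p,\mathbf p)=\int_\Omega(A\nabla p\cdot\nabla\bar p-k^2n|p|^2)+\|y-Tp\|^2$. Therefore
$$\|\mathbf p\|^2\lesssim\beta(\mathbf p,\mathbf p)+C\|p\|^2_{L^2(\Omega)}.\tag{5.3}$$
For our solution take $\mathbf p=(p,Tu^*)$. The left side of (4.4) is then $\operatorname{Re}e(u,u)+\beta(\mathbf p,\mathbf p)$.

Consider the closed subspace
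$$\mathcal N=\{(w',y'):\ \operatorname{supp}w'\subset Q,\ \ b(w',\psi)=(y',T\psi)\text{ for all }\psi\in H^1(\Omega)\}.$$
Let $\mathcal N^\beta$ be its $\beta$-orthogonal complement, and put $\mathcal N_0=\mathcal N\cap\mathcal N^\beta$. For $(w',y')\in\mathcal N$ we have
$$\beta\big(\mathbf p,(w',y')\big)=(Tu^*,y')-(Tu^*,Tw')=b(u^*,w')-t(u^*,w')=0,$$
by the equation in $\Omega^*$. Hence $\mathbf p\in\mathcal N^\beta$.

Let $(w',y')$ now be the Hilbert space projection of $\mathbf p$ onto $\mathcal N_0$. Put
$$\tilde{\mathbf p}=(\tilde p,\tilde y)=\mathbf p-(w',y'),\qquad\tilde u=u-(w')^*.$$
Then $\tilde u$ has data $(f,\tilde j)$ with $\tilde j=(\tilde y,T\,\cdot)$, and $\tilde p$ is its associated function. Moreover
$$\tilde{\mathbf p}\in\mathcal N^\beta,\qquad \tilde{\mathbf p}\perp\mathcal N_0,\qquad\beta(\tilde{\mathbf p},\tilde{\mathbf p})=\beta(\mathbf p,\mathbf p).$$

By (2.3), $E_\delta\lesssim\|u\|_X$. Since $\tilde u=u$ on $\Omega\cup G$, the inequality in (2.2) gives
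$$\delta|c(u,h)|\lesssim\delta\|\tilde u\|_{H^1(B)}^2\lesssim\|u\|_X+\delta(1+\|\tilde y\|^2).$$
For small $\delta$, (4.4), (5.3) and Lemma 4 now yield
$$\|u\|_X^2+\|\tilde{\mathbf p}\|^2+\delta\|\tilde u\|^2_{H^1(B)}\lesssim1+\|u\|^2_{L^2(G)}+\|\tilde p\|^2_{L^2(\Omega)}.\tag{5.4}$$

Suppose the left side tends to infinity along a sequence $\delta\to0$. Normalize it to $1$ and take weak limits. Lemma 5, with $f_0=0$, gives $u_0=0$ and $\tilde{\mathbf p}_0\in\mathcal N$. But $\tilde{\mathbf p}_0$ also lies in $\mathcal N^\beta$ and is orthogonal to $\mathcal N_0$, so it vanishes. By compactness this contradicts (5.4). Hence (5.1) holds. ∎

### Proof of Corollary 2

The solvability argument of §2, with unique continuation into $O$, gives unique solvability for $\operatorname{Im}\tau<0$ and for $\tau>0$. So $u=u_\delta$ is holomorphic in $\tau$ in the lower half-plane and continuous up to $(0,\infty)$. A nonnegative harmonic function $\Pi$ with this continuity satisfies Poisson's inequality
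$$\frac1\pi\int_0^\infty\frac{\Pi(\tau)\,d\tau}{1+(\tau-1)^2}\le\Pi(1-i).\tag{5.5}$$
At $\tau=1-i$ the object is of type (b).

Let $k>0$, and let $\rho$ be the Hermitian form with $\rho(v,v)=\operatorname{Im}\langle\Lambda v,v\rangle$. By (2.3),
$$\Pi_\delta:=\rho(u-U,u-U)+E_\delta+\operatorname{Im}t(u^*,u^*)=-\operatorname{Im}\langle f,u\rangle-2\operatorname{Re}\rho(u,U)+\rho(U,U).$$
This function is nonnegative and harmonic in $\tau$, and $\Pi_\delta(1-i)\to0$ by Theorem 1. Its first term is a positive multiple of the squared norm of the far-field pattern of $u-U$. Now apply (5.5).

Let $k=0$, and let $f$ be real. The function $H_\delta(\tau)=\overline{\langle f,u-U\rangle}$ is holomorphic, has nonnegative imaginary part by (2.3), and tends to $0$ at $1-i$. Apply (5.5) to
$$\operatorname{Re}\frac{H_\delta}{H_\delta+i}\ \ge\ \frac{|H_\delta|^2}{|H_\delta+i|^{2}}.$$
This shows that $H_\delta\to0$ in measure. The problem is symmetric, so polarization gives $\langle f',u-U\rangle\to0$ in measure for any two illuminations $f,f'$. Take for $f'$ a radial bump centred at $x$ and use the mean value property. ∎

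## 6. Cloaking of dipoles

Let $\Omega$ be as in Theorem 3. Fix $z\in\Omega^*$, put $\mu=\sigma(z)/\alpha\in(0,1)$, and let $Q^*\subset\Omega^*$ be a closed ball centred at $z$. Take $B$ large enough to contain the closure of $\{\sigma\le2\alpha\}$.

In the upper half-space, the level set $\{\sigma=\gamma\}$ lies on the sphere with centre $-(\cot\gamma)e_d$ and radius $1/\sin\gamma$. For $\xi$ on the rim $\{|x|=1,\ x_d=0\}$, the inversion $y=(x-\xi)/|x-\xi|^2$ gives
$$\zeta_\xi(x):=\frac{Z(x)}{|x-\xi|^2}=-1-2\xi\cdot y+2iy_d .\tag{6.1}$$
So $\sigma=\arg\zeta_\xi$ becomes the polar angle in a two-dimensional plane. It is one of the limiting Carleman weights of [15].

**Lemma 7.** *Let $0<\mu_1<\mu$. Every Helmholtz solution $v\in H^1(B^+)$, where $B^+=B\cap\{x_d>0\}$, satisfies*
$$|\nabla v(z)|\lesssim\|v\|_{H^1(G^+)}^{\mu_1}\|v\|_{H^1(B^+)}^{1-\mu_1}.$$

*Proof.* For small $\varepsilon>0$ put $s(x)=\sigma(x/(1+2\varepsilon))$ and $W=(1+\varepsilon)\Omega^*$. On $\overline W$ the function $s$ is smooth, satisfies $0\le s<\alpha$, and vanishes where $x_d=0$. We claim that, for large $\lambda$,
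$$\lambda\|e^{\lambda s}\phi\|_{L^2}\lesssim\|e^{\lambda s}(\Delta+k^2)\phi\|_{L^2},\qquad\phi\in C_c^\infty(W).\tag{6.2}$$

It suffices to treat $k=0$, since the term $k^2\phi$ can then be absorbed. Rescale and apply the Kelvin transform associated with (6.1). All resulting weights are bounded above and below. In cylindrical coordinates $(r,s,y'')$,
$$r^2\Delta_y=\partial_s^2+L,\qquad L=(r\partial_r)^2+r^2\Delta_{y''},$$
and $L$ is symmetric for the measure $r^{-1}dr\,ds\,dy''$. The conjugated operator is $(\partial_s^2+L+\lambda^2)-2\lambda\partial_s$. Its symmetric and antisymmetric parts commute. Applied to a test function $\phi$, it therefore has norm at least $2\lambda\|\partial_s\phi\|$, which is $\gtrsim\lambda\|\phi\|$. This proves (6.2).

Choose $\eta\in C_c^\infty(W)$ equal to $1$ near the compact set $\overline{\Omega^*}\cap\{s\ge\varepsilon\}$. Then $\operatorname{supp}\nabla\eta\subset G^+\cup\{s<\varepsilon\}$. Apply (6.2) to $\eta v$ and use interior estimates in a small ball about $z$. This gives
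$$|\nabla v(z)|\lesssim e^{-\lambda(s(z)-\varepsilon)}\big(e^{\lambda\alpha}\|v\|_{H^1(G^+)}+e^{\lambda\varepsilon}\|v\|_{H^1(B^+)}\big).$$
Take $e^{\lambda(\alpha-\varepsilon)}$ to be a large fixed multiple of $\|v\|_{H^1(B^+)}/\|v\|_{H^1(G^+)}$. We obtain the stated inequality with exponent $(s(z)-2\varepsilon)/(\alpha-\varepsilon)$, which exceeds $\mu_1$ for small $\varepsilon$. ∎

**Lemma 8.** *Let $\mu<\mu_2<1$. For large $\lambda$ there are functions $\psi_\lambda\in C^\infty(\overline{\Omega^*})$ that vanish near $\overline{\Gamma^*}$, solve the Helmholtz equation near $Q^*$, and satisfy*
$$\|\psi_\lambda\|_{H^1}\lesssim1,\qquad\|(\Delta+k^2)\psi_\lambda\|_{L^2}\lesssim e^{-\alpha\lambda},\qquad|a\cdot\nabla\psi_\lambda(z)|\gtrsim e^{-\mu_2\alpha\lambda}.$$

*Proof.* Put $\tilde x=(x+\varepsilon^2e_d)/(1-\varepsilon)$ and $s(x)=\sigma(\tilde x)$. The function $s$ is smooth and positive for $x_d>-\varepsilon^2$. Fix $\varepsilon$ so small that $s(z)<\mu_2\alpha$, that $s<\alpha$ on $Q^*$, and that $s>\alpha$ on $\overline{\Gamma^*}$. The last condition can be met because $\operatorname{dist}(\partial D,(1-\varepsilon)D)\gtrsim\varepsilon$.

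*Harmonic functions.* By (6.1) and the Kelvin transform,
$$H_\lambda(x)=|\tilde x-\xi|^{2-d}\,\zeta_\xi(\tilde x)^{i\lambda}$$
is harmonic for $x_d>-\varepsilon^2$. On compact sets its modulus is comparable to $e^{-\lambda s}$.

We can choose $\xi$ so that $a\cdot\nabla\log\zeta_\xi(\tilde z)\ne0$. Indeed,
$$\nabla\log\zeta_\xi=R_\xi+i\nabla\sigma,\qquad R_\xi=\nabla\log|Z|-2\frac{x-\xi}{|x-\xi|^2}.$$
By (6.1) and conformality, $\nabla\sigma\neq0$ and $R_\xi\perp\nabla\sigma$. At the fixed point $\tilde z$, as $\xi$ runs over the rim, $R_\xi$ runs over a round $(d-2)$-sphere. It therefore spans $(\nabla\sigma)^\perp$. So $a$ cannot be orthogonal to $\nabla\sigma$ and to every $R_\xi$.

*Helmholtz solutions.* Let $o=\ell e_d$ with $\ell>\tan\alpha$. Vekua's transform [16] maps harmonic functions on a domain star-shaped about $o$ to Helmholtz solutions. It gives the solution
$$\phi_\lambda(x)=H_\lambda(x)-\frac{k|x-o|}2\int_0^1t^{\frac{d-2}2}\,\frac{J_1(k|x-o|\sqrt{1-t})}{\sqrt{1-t}}\,H_\lambda(o+t(x-o))\,dt .$$
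The full kernel and its $x$-derivatives are bounded for bounded $x$.

At a point $x$ of the upper half-space with $\sigma(x)=\gamma\le\alpha$, the unit vector $\theta=\nabla\sigma/|\nabla\sigma|$ has $\theta_d>\cos\gamma$. Hence
$$(o-x)\cdot\theta=(\ell+\cot\gamma)\theta_d-\frac1{\sin\gamma}\ge\ell\cos\gamma-\sin\gamma>0.$$
The same holds with $\tilde o$ in place of $o$. So, wherever $s\le\alpha$, the function $s$ strictly increases toward $o$. This has two consequences.

First, the set $\{s>\alpha\}$ is star-shaped about $o$. Thus $|\phi_\lambda|+|\nabla\phi_\lambda|\lesssim\lambda e^{-\alpha\lambda}$ on $\overline{\Omega^*}\cap\{s>\alpha\}$. On all of $\overline{\Omega^*}$ the same quantity is $\lesssim\lambda$, since $s>0$.

Second, $s>s(z)$ on the segment $(z,o]$. By dominated convergence, the gradient of the integral term at $z$ is $o(\lambda e^{-\lambda s(z)})$. Hence $|a\cdot\nabla\phi_\lambda(z)|\gtrsim\lambda e^{-\lambda s(z)}$.

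Now take $\psi_\lambda=\lambda^{-1}\eta\phi_\lambda$, where $\eta$ is smooth, vanishes near $\overline{\Gamma^*}$, and equals $1$ near $\overline{\Omega^*}\cap\{s\le\alpha\}$. ∎

**Lemma 9.** *Let $f\in L^2$ have compact support in $B\cap\{\sigma>2\alpha\}$. Then the solution $U$ of (2.4) extends to a function in $H^1(B)$ that satisfies $q_0(U,\varphi)=\langle f,\varphi\rangle$ for all $\varphi\in H^1(B)$.*

*Proof.* We continue $U$ across $\Gamma^*$ by a reflection principle for spheres, in the spirit of Colton [17].

We use the classical transmutation theorem [18]. Let $V_1,V_2$ be smooth on a compact interval $[0,t_0]$. Impose at $0$ either two Dirichlet conditions or two Robin conditions $y'(0)=h_iy(0)$, $i=1,2$. Then there is an operator
$$\mathcal Ty(t)=y(t)+\int_0^t\mathcal K(t,t')y(t')\,dt',\qquad \mathcal K\in C^2,$$
with the following property. If $y\in C^2$ satisfies the first condition, then $\mathcal Ty$ satisfies the second, and $(\partial_t^2+V_2)\mathcal Ty=\mathcal T(\partial_t^2+V_1)y$.

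Use polar coordinates $x=-(\cot\alpha)e_d+e^t\theta/\sin\alpha$, and put $\ell(\theta)=\log(\theta_d/\cos\alpha)$. Then
$$\Omega^*=\{\theta_d>\cos\alpha,\ -\ell(\theta)<t<0\}.$$
The inversion $t\mapsto-t$ sends $\sigma$ to $2\alpha-\sigma$, since in the coordinates (6.1) it is the reflection in the hyperplane at angle $\alpha$. So it maps $\Omega^*$ into $\{\alpha<\sigma<2\alpha\}$.

On this image, write either $U_{\rm even}$ or $U_{\rm odd}$ as $e^{-\gamma t}W(t,\theta)$, where $\gamma=(d-2)/2$. Then
$$W_{tt}+\Delta_\theta W+V(t)W=0,\qquad V(t)=\frac{k^2e^{2t}}{\sin^2\alpha}-\gamma^2 .$$
The function $W$ is smooth up to $t=0$. There it satisfies $W_t=\gamma W$ in the even case and $W=0$ in the odd case.

Take $V_1(t)=V(t)$ and $V_2(t)=V(-t)$. In the even case take $h_1=\gamma$, $h_2=-\gamma$, and set $W(-t,\theta)=\mathcal TW(t,\theta)$. In the odd case use the Dirichlet operator and set $W(-t,\theta)=-\mathcal TW(t,\theta)$. Since $\mathcal T$ commutes with $\theta$-derivatives, the extension solves the equation for $t<0$. Its Cauchy data match at $t=0$. It belongs to $H^1(\Omega^*)$, because $\mathcal K$, $\partial_t\mathcal K$ and $\ell$ are bounded.

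Thus $U$ continues as a Helmholtz solution into $\Omega^*$. Define $U=U^*$ in $\Omega$. The traces match on $\Gamma^*$ and $\Sigma$ by construction, and on $\Gamma$ because $U_{\rm odd}=0$ there. So $U\in H^1(B)$.

The sign-changing flux condition holds on $\Sigma$ by evenness. It holds on $\Gamma$ because $\partial_\nu U_{\rm even}=0$ there. Hence the weak equation holds for test functions vanishing near the rim. These are dense in $H^1(B)$, since the rim has codimension two. ∎

### Proof of Theorem 3

Let $\Psi$ be the outgoing field of the dipole in free space. Let $\eta$ be a cutoff equal to $1$ near $z$ and supported in a small ball about $z$. Then $u=u_\delta-\eta\Psi$ solves (2.1) with the smooth source $F_0=[\Delta,\eta]\Psi$. If $z\notin\overline D$, this source is an illumination, and Theorem 1 gives part 2.

Now let $z\in\Omega^*$ and $\operatorname{supp}\eta\subset Q^*$. Then $u$ has data $(0,F_0^*)$. Every Helmholtz solution $v$ near $Q^*$ satisfies $\langle F_0,v\rangle=-a\cdot\nabla\bar v(z)$. Put
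$$m=1+\|u\|_X+\|p\|_{H^1(\Omega)},\qquad M=1+\|u\|_{H^1(B)} .$$

*Upper bound.* The function $v=u-(1-\eta)\Psi$ solves the Helmholtz equation in $B^+$. Proposition 6 and Lemma 7 give
$$m^2+\delta M^2\lesssim1+|\nabla v(z)|\lesssim m^{\mu_1}M^{1-\mu_1}\le\delta^{-(1-\mu_1)/2}\,(m+\sqrt\delta M).$$
Hence, for every $0<\mu_1<\mu$,
$$m\lesssim\delta^{-(1-\mu_1)/2},\qquad\delta M\lesssim\delta^{\mu_1/2}.\tag{6.3}$$

*Lower bound.* Use $\psi_\lambda^*$ in (4.2). Since $w=0$ on $\Sigma$ and $\psi_\lambda^*$ vanishes near $\overline\Gamma$, integration by parts gives
$$|b(w,\psi_\lambda^*)|\le\|w\|_{L^2}\|(\Delta+k^2)\psi_\lambda\|_{L^2}\lesssim me^{-\alpha\lambda}.$$
Therefore
$$e^{-\mu_2\alpha\lambda}\lesssim\delta M+me^{-\alpha\lambda}.$$
Given $\varepsilon>0$, choose $\lambda$ by $e^{-\alpha\lambda}=\delta^{1/2+\varepsilon}$. The left side is then $\delta^{\mu_2(1/2+\varepsilon)}$. By (6.3), the last term is $O(\delta^{\mu_1/2+\varepsilon})$. Since $\mu<1$, it is negligible when $\mu_1$ and $\mu_2$ are close enough to $\mu$. Thus $\delta M\gtrsim\delta^{\mu_2(1/2+\varepsilon)}$.

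Together with (6.3), this gives $M=\delta^{-1+\mu/2+o(1)}$. By (2.2), $E_\delta$ is comparable to $\delta M^2$ for small $\delta$. So $E_\delta=\delta^{-1+\mu+o(1)}$.

*The distant field.* Let $f$ and $U$ be as in Lemma 9. By symmetry of the form,
$$\int fu=q_0(U,\bar u)=q_0(u,\bar U)=\int F_0U+i\delta c(u,\bar U)\longrightarrow\int F_0U ,$$
because $\delta M\to0$. So $u_\delta$ converges weakly in $L^2$ on compact subsets of $B\cap\{\sigma>2\alpha\}$. Interior estimates make the convergence locally uniform, with all derivatives. Green's representation on a large sphere then gives uniform convergence outside a ball. This proves CALR.

*The normalized field.* Fix a ball $B_0\Subset B\cap\{\sigma>2\alpha\}$ and a compact set $S\subset G$. By propagation of smallness [19], there is $\vartheta\in(0,1)$ such that Helmholtz solutions in the connected open set $G$ satisfy
$$\sup_S|u|\lesssim\|u\|_{L^2(B_0)}^\vartheta\|u\|_{L^2(G)}^{1-\vartheta}.$$
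By (6.3), the right side is $O(\delta^{-(1-\vartheta)(1-\mu_1)/2})$. This is $o(\sqrt{E_\delta})$ when $\mu_1$ is close to $\mu$. Since $B$ can be arbitrarily large, the proof is complete. ∎
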